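# Which operators are similar to a generator?

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine all operators in a factor with separable predual that are similar to an irreducible operator, and show that each of them is similar to a single generator of the factor. This answers both parts of a question of Ma, Shi and Yang. There are exactly two obstructions: a quadratic equation and a positive Fredholm index. In a finite factor, the similarities producing a generator form either the empty set or a norm-dense $G_\delta$. This dichotomy fails in every infinite factor.

## 1. Results

Throughout, $M$ is a factor with separable predual. An operator $T\in M$ is *irreducible* if $W^*(T)'\cap M=\mathbb C$, a *generator* if $W^*(T)=M$, and *quadratic* if $1,T,T^2$ are linearly dependent. For invertible $g\in M$, write $T^g=gTg^{-1}$.

Ma, Shi and Yang [MSY, Question 1.3] ask which operators are similar to an irreducible operator, and which are similar to a generator. The main previous results are as follows.

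* Gilfeather [Gi] and Fong–Jiang [FJ] settled the first question for normal operators in $B(\mathcal H)$. See [JW, §2.2] for other special classes.
* Hsin [Hs1] proved that an $n\times n$ matrix, $n\ge3$, is similar to an irreducible matrix exactly when it is not quadratic and $\operatorname{rank}(T-\lambda)\ge n/2$ for all $\lambda$.
* Ma, Shi and Yang [MSY, Theorem 1.2] proved the analogous criterion for normal operators in any factor.
* Generators exist in infinite factors by Wogen [Wo], and in $\mathrm{II}_1$ factors by OpenAI's recent solution of the generator problem [OAI].

I know of no earlier characterization for arbitrary operators in any infinite-dimensional factor, including $B(\mathcal H)$.

Write $\ell(x)$ for the range projection of $x$. Let $\mathcal F$ be the ideal of elements with finite range projection, and $\mathcal K$ its norm closure. Thus $\mathcal K=M$ if $M$ is finite, and $\mathcal K=0$ in type III. Let $k_\lambda$ and $r_\lambda$ be the kernel and range projections of $T-\lambda$. Call $\lambda$ a **dominant eigenvalue** of $T$ if
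$$
k_\lambda^\perp r_\lambda\in\mathcal K
\qquad\text{and}\qquad
r_\lambda\wedge k_\lambda^\perp\prec k_\lambda\wedge r_\lambda^\perp ,
$$
where $\prec$ is strict Murray–von Neumann comparison.

**Theorem A.** *Suppose $\dim M>4$. For every $T\in M$ the following are equivalent.*

1. *$T$ is similar to a generator of $M$.*
2. *$T$ is similar to an irreducible operator in $M$.*
3. *$T$ is not quadratic and has no dominant eigenvalue.*

Dominance implies $(T-\lambda)^2=(T-\lambda)k_\lambda^\perp r_\lambda(T-\lambda)\in\mathcal K$. Condition (3) therefore takes the following forms.

* **Type III:** $T$ is not quadratic.
* **Finite factors:** $T$ is not quadratic, and every eigenspace has normalized trace at most $1/2$.
* **$B(\mathcal H)$:** $T$ is not quadratic, and whenever $k_\lambda^\perp r_\lambda$ is compact,
$$
\dim\big(\ker(T-\lambda)\cap\ker(T-\lambda)^*\big)\le
\dim\big(\overline{\operatorname{ran}}(T-\lambda)\cap\overline{\operatorname{ran}}(T-\lambda)^*\big).
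$$

In particular, every operator without eigenvalues is similar to a generator.

The criteria of [Hs1] and [MSY] do not extend verbatim to all operators. Let $J_n$ be the nilpotent Jordan block and put $T=J_3\oplus J_2^{(\infty)}\oplus0_m$. Then $T$ is not quadratic and every $T-\lambda$ has infinite rank. Yet $T$ is similar to an irreducible operator exactly when $m\le1$. By [Hs2], it is *quasisimilar* to one for every $m$.

The second theorem is a version of Halmos's density theorem [Ha] inside a single similarity orbit. Put
$$\mathcal G(T)=\{g\in GL(M):W^*(T^g)=M\}.$$

**Theorem B.** *If $M$ is finite, then $\mathcal G(T)$ is either empty or a norm-dense $G_\delta$ in $GL(M)$. Every infinite factor contains a $T$ for which $\mathcal G(T)$ is nonempty and not dense.*

For example, in any $\mathrm{II}_1$ factor with separable predual, every Haar unitary and every injective quasinilpotent becomes a generator after an arbitrarily small similarity.

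**External input.** We use, and do not reprove, the generator theorem:

> **(G)** Every factor with separable predual is generated by two self-adjoint elements [Wo, OAI].

The preprint [OAI] is needed only in type II. The equivalence (2)⇔(3) is independent of it (Remark 5.2).

**Method.** A first similarity isolates the top singular values of $T$ and creates an exact relation between $T$ and $T^*$ there. A second, small similarity $g$ breaks this relation in such a way that $g$ belongs to the algebra generated by the conjugated operator. This lets us adjoin a prescribed element to that algebra. No invariant subspaces of $T$ are required.

## 2. Conventions and necessity

Represent $M$ on a separable Hilbert space $\mathcal H$, and identify projections with their ranges. Write $g^{-*}=(g^*)^{-1}$. If $M$ is semifinite, $\tau$ is its trace, with minimal projections of trace one in type I. If $M$ is infinite, $M/\mathcal K$ is simple. Call $T$ *essentially quadratic* if $P(T)\in\mathcal K$ for a monic quadratic polynomial $P$. This is automatic when $M$ is finite.

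A projection $h\in M$ is *cyclic* for $T$ if $W^*(T)h\mathcal H$ is total in $\mathcal H$. We repeatedly use the following fact.

> **(C)** If a von Neumann subalgebra $N\subset M$ contains $fMf$, and $f$ has central support one in $N$, then $N=M$.

Indeed, $NfN$ spans a weakly dense ideal of $N$, and $(NfN)M(NfN)\subset N$.

The *scalar summands* of $T$ are the projections $z_\lambda(T)=k_\lambda\wedge r_\lambda^\perp$. They are mutually orthogonal and central in $W^*(T)$. As subspaces,
$$
z_\lambda(T^g)=g\{\xi\in k_\lambda:\ r_\lambda g^*g\,\xi=0\}.\tag{2.1}
$$

**Proof of (1)⇒(2)⇒(3).** The first implication is clear. When $\dim M>4$, every operator similar to a quadratic one is reducible [MSY, Lemma 4.3].

Suppose $\lambda$ is dominant, and drop the subscript. In type III this makes $T$ quadratic, so assume $M$ is semifinite. Put $n=k\wedge r^\perp$. Modulo $\mathcal K$ we have $kr\equiv r$ and $|kr|\equiv r$. The polar part of $kr$ is therefore congruent to $r$, and so is its final projection $k-n$.

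The projection $r\wedge k^\perp$ is finite. Choose a finite $n'\le n$ with $\tau(n')>\tau(r\wedge k^\perp)$, and put $k'=k-n+n'$. Then $k'\equiv r$, and $rk':k'\to r$ is Breuer–Fredholm with index
$$\tau(n')-\tau(r\wedge k^\perp)>0.$$
For $H=g^*g$ we have $rHk'\equiv(rHr)(rk')$, and $rHr$ is invertible on $r$. The index is unchanged by invertible factors and by perturbations in $\mathcal K$ [Bre]. Hence $rHk'$ has a nonzero kernel in $k'$. By (2.1), $T^g$ has a nonzero scalar summand and is reducible. ∎

## 3. Removing scalar summands

In this section $M$ is semifinite.

**Lemma 3.1.** *(a) Every $Q\in\mathcal K$ has at most countably many eigenvalues.*

*(b) If $a\in M$ is injective on a projection $k\in M$ and $b\in\mathcal F$, then $a+tb$ is injective on $k$ for all but countably many $t$.*

*Proof.* (a) Fix $\varepsilon>0$ and choose $F\in\mathcal F$ with $\|Q-F\|\le\varepsilon/2$. Let $k_1,\dots,k_n$ be the eigenspaces of distinct eigenvalues $\lambda_j$ with $|\lambda_j|\ge\varepsilon$. They are finite, since $F$ is injective on each.

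Put $p_j=k_1\vee\dots\vee k_j$. Then $k_j\wedge p_{j-1}=0$, so $\tau(p_j-p_{j-1})=\tau(k_j)$. The compression of $Q$ to $p_j-p_{j-1}$ is $\lambda_j$. Consequently
$$\varepsilon\tau(p_n)^{1/2}\le\|Qp_n\|_2\le\|F\|_2+\tfrac\varepsilon2\tau(p_n)^{1/2}.$$
This bounds $\sum_j\tau(k_j)$ independently of the chosen eigenvalues.

(b) Let $n_i\le k$ be the kernel of $a+t_ib$ on $k$, for finitely many distinct nonzero $t_i$. Suppose $\xi_i\in n_i$ and $\sum b\xi_i=0$. Then $a\sum t_i^{-1}\xi_i=0$, so $\sum t_i^{-1}\xi_i=0$. Applying $b$ and repeating gives $\sum t_i^{-m}\xi_i=0$ for all $m\ge1$. Hence every $\xi_i=0$. Thus the row $[bn_i]_i$ is injective on $\bigoplus n_i$, and $\sum\tau(n_i)\le\tau(\ell(b))$. ∎

**Proposition 3.2.** *An essentially quadratic operator $T$ with no dominant eigenvalue is similar to an operator whose scalar summands all vanish.*

*Proof.* By Lemma 3.1(a), $T$ has countably many eigenvalues. Let $\mathcal P$ be the Baire space of positive invertible elements of $1+\mathcal K$, and put
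$$\mathcal P_\lambda=\{H\in\mathcal P:r_\lambda H\text{ is injective on }k_\lambda\}.$$
This is a $G_\delta$, since the value of a faithful normal state on a kernel projection is upper semicontinuous in the operator. If it is nonempty, it is dense, by Lemma 3.1(b) and the density of $\mathcal F$ in $\mathcal K$. By (2.1), it suffices to make every $\mathcal P_\lambda$ nonempty, after one preliminary similarity if necessary.

Dropping subscripts, each of the following conditions ensures that $\mathcal P_\lambda\neq\emptyset$.

*(i) $k\wedge r^\perp\precsim r\wedge k^\perp$.* Choose $b\in(r\wedge k^\perp)\mathcal K(k\wedge r^\perp)$, injective on $k\wedge r^\perp$, with $\|b\|<1$. For $H=1+b+b^*$ we have $rHk=rk+b$. The two terms have orthogonal ranges and no common kernel in $k$.

*(ii) There is an infinite projection $c\le r$ with $kc\in\mathcal K$.* After removing a finite projection from $c$, we may assume $\|kc\|<1$. Put
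$$g=1-kc(ck^\perp c)^{-1}ck^\perp,\tag{3.1}$$
with the inverse taken in $cMc$. Then $g$ is invertible, $gk=k$ and $gc=k^\perp c$. So the closed range of $T^g-\lambda$ contains an infinite projection orthogonal to its kernel, and $T^g$ satisfies (i). Since $g\in1+\mathcal K$, this gives $\mathcal P_\lambda\ne\emptyset$.

If $M$ is finite, non-dominance gives (i) for all $\lambda$. Suppose $M$ is infinite and $P(T)\in\mathcal K$. If $P(\lambda)\neq0$, then $k_\lambda$ is finite and $r_\lambda$ is infinite, so (ii) holds. This remains true after any similarity. Only the roots of $P$ need attention.

Suppose $P$ can be chosen with a double root. At that root, if $k^\perp r\in\mathcal K$, non-dominance gives (i). Otherwise a spectral projection of $rk^\perp r$ gives an infinite $c\le r$ with $\|kc\|<1$. Replacing $T$ by $T^g$, with $g$ as in (3.1), then gives (i).

In the remaining case, an affine change makes $T$ a nontrivial idempotent modulo $\mathcal K$. Conjugating by $(T^*T+(1-T)^*(1-T))^{1/2}$ makes it a projection modulo $\mathcal K$. Then $c=1_{[1/2,\infty)}(TT^*)$ is infinite, $c\le r_0$, and $k_0c\equiv k_0T^*=0$. So (ii) holds at $0$, and by symmetry at $1$. ∎

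## 4. Prescribing moments

Let $\mathcal I=0$, or let $M$ be infinite and $\mathcal I=\mathcal K$. In either case $M/\mathcal I$ is prime, and $eMe/e\mathcal Ie$ has trivial center for every projection $e\notin\mathcal I$. We first prove a version of Kaplansky's lemma on locally algebraic operators.

**Lemma 4.1.** *If $1,T,\dots,T^{d-1}$ are linearly independent modulo $\mathcal I$, there are a projection $e\notin\mathcal I$ and $v\in Me$ such that*
$$V_d(v)=[v,Tv,\dots,T^{d-1}v]:(e\mathcal H)^d\to\mathcal H$$
*is bounded below.*

*Proof.* The case $d=1$ is trivial. Suppose the conclusion holds for some $n<d$, with data $e,v_0$, but fails for $n+1$. Let $v$ belong to the open subset of $Me$ on which $V_n(v)$ is bounded below.

Let $\rho$ be the component of $T^nv$ orthogonal to the range of $V_n(v)$. If $\rho\notin\mathcal I$, then $\rho$ is bounded below on a projection $e'\le e$ outside $\mathcal I$. Then $V_{n+1}(ve')$ is bounded below, contrary to assumption. Hence
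$$T^nv\equiv\sum_{j<n}T^jvc_j\pmod{\mathcal I},\qquad c_j\in eMe.$$
The $c_j$ are unique modulo $\mathcal I$, because $V_n(v)$ has a left inverse over $M$. Applying the same reasoning to $ve'$ gives $c_je'\equiv e'c_je'$ for every projection $e'\le e$. Thus each $c_j$ is central, and hence scalar, modulo $\mathcal I$.

It follows that $v,Tv,\dots,T^nv$ are linearly dependent over $\mathbb C$ in $Y=Me/\mathcal Ie$. This holds for an open set of $v$ and is an algebraic condition on each complex line. So it holds for all $v$.

Let $P$ be the minimal polynomial of $T$ at $v_0\in Y$. It has degree $n$. For any $u\in Y$, the invariant subspace generated by $u$ and $v_0$ is finite-dimensional. Its minimal polynomial is that of one of its vectors, so it has degree at most $n$ and equals $P$. Therefore $P(T)Me\subset\mathcal I$. Primeness gives $P(T)\in\mathcal I$, a contradiction. ∎

A **seed** for $T$ is a triple $(v,\eta,e)$, with $e$ a nonzero projection and $v,\eta\in Me$, whose moments $m_j=\eta^*T^jv$ satisfy
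$$m_0=m_2=0,\qquad m_1=e,\qquad \|m_4-\gamma e\|<|\gamma|\ \text{ for some }\gamma\in\mathbb C.$$
In particular, $m_4$ is invertible in $eMe$. Seeds can be *shrunk*: if $0\ne e'\le e$, then $(ve',\eta e',e')$ is a seed.

**Lemma 4.2.** *If $T$ is not quadratic modulo $\mathcal I$, then for all but finitely many $\mu\in\mathbb C$, the operator $T+\mu$ has a seed with $e\notin\mathcal I$.*

*Proof.* Apply Lemma 4.1 to $T+\mu$. A left inverse of $V_d(v)$ allows us to prescribe $m_0,\dots,m_{d-1}$ arbitrarily. If $d=5$ is possible, we are done.

Otherwise the minimal polynomial of $T+\mu$ modulo $\mathcal I$ has degree $d\in\{3,4\}$. Choose a cubic divisor $\prod_{i=1}^3(X-\lambda_i)$. Let $\varphi$ be the linear functional on $\mathbb C[X]$ that kills its multiples and takes the values $0,1,0$ on $1,X,X^2$. Direct calculation gives
$$\gamma:=\varphi(X^4)=-(\lambda_1+\lambda_2)(\lambda_1+\lambda_3)(\lambda_2+\lambda_3).$$
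This is nonzero for all but finitely many $\mu$. Prescribe $m_j=\varphi(X^j)e$ for $j<d$. Then $m_4-\gamma e\in\mathcal I$, and removing a projection in $\mathcal I$ from $e$ gives the required norm estimate. ∎

Translating $T$ changes neither $\mathcal G(T)$ nor condition (3).

## 5. Anchors

Suppose $\beta>0$ is not in the spectrum of $S^*S$, and
$$p_0=1_{(\beta,\infty)}(S^*S),\qquad p_1=1_{(\beta,\infty)}(SS^*)$$
are nonzero. We call $(p_0,p_1)$ a **peak** of $S$, and put
$$p=p_0\vee p_1,\qquad x=p^\perp Sp_1,\qquad y=p^\perp S^*p_0 .$$
All these elements belong to $W^*(S)$, and $S=p_1Sp_0+p_1^\perp Sp_0^\perp$.

Conjugation by $g\in1+p^\perp Mp^\perp$ fixes the first term and keeps the second in $p_1^\perp Mp_0^\perp$. Hence, for such $g$ sufficiently close to $1$,
$$
(p_0,p_1)\text{ is a peak of }S^g,\text{ with }x,y\text{ replaced by }gx,\ g^{-*}y.\tag{5.1}
$$

The peak is an **anchor** if $x$ and $y$ are bounded below on $p_1$ and $p_0$, respectively, and $\ell(x)=\ell(y)$. We denote this common projection by $f$. Then $f\le p^\perp$, and $f\sim p_0\sim p_1$ in $W^*(S)$.

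**Lemma 5.1 (capture).** *Suppose $S$ has an anchor, and $f\vee h$ is cyclic for $S$ for some projection $h\precsim f$. Suppose also that either*

* *(a) $f$ is minimal in $M$, or*
* *(b) $fMf$ is infinite-dimensional and $f\precsim p^\perp-f$.*

*Then $\mathcal G(S)$ contains elements $g\in1+p^\perp Mp^\perp$ arbitrarily close to $1$. In case (b) they can be chosen so that $\ell(gx)\vee\ell(g^{-*}y)=f+f'$, where $f'\perp f$ and $f'\sim f$.*

*Proof.* Put $q=p^\perp-f$. The central support of $f$ in $W^*(S)$ dominates $p$, so $f\vee\ell(qh)$ is cyclic.

In case (a), put $a=f$ and choose a small $w\in qMf$ with $\ell(w)=\ell(qh)$.

In case (b), choose $f'\sim f$ with $\ell(qh)\le f'\le q$. There are positive invertible $b,c\in fMf$ generating $fMf$, with $b$ arbitrarily close to $xx^*$. To see this, approximate $xx^*$ by an operator with finite spectrum. Splitting its eigenspaces and separating the eigenvalues gives a $b$ with a spectral projection $f_1\sim f-f_1$. Identify $fMf$ with $M_2(f_1Mf_1)$, and use the standard matrix encoding
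$$c=Cf+\begin{pmatrix}c_1&1\\1&c_2\end{pmatrix}.$$
Here $C$ is a large scalar, and $c_1,c_2$ are self-adjoint generators of $f_1Mf_1$ given by (G). Now put
$$a=b^{1/2}(xx^*)^{-1/2},\qquad w=\varepsilon uc^{1/2},$$
where $u$ is a partial isometry from $f$ onto $f'$ and $\varepsilon>0$ is small.

In both cases $g=1-f+a+w^*$ is as close to $1$ as desired. By (5.1), $N=W^*(S^g)$ contains
$$gx=ax,\qquad g^{-*}y=a^{-*}y-wa^{-*}y .$$
It therefore contains $f=\ell(ax)$, and hence $a^{-*}y$ and $wa^{-*}y$ separately. Since $a^{-*}y$ maps $p_0$ invertibly onto $f$, we obtain $w\in N$. In case (b), $N$ also contains $axx^*a^*=b$ and $w^*w=\varepsilon^2c$.

Thus $fMf\subset N$ in both cases. It follows that $g\in N$, and so $S\in N$. The central support of $f$ in $N$ commutes with $S$ and dominates the cyclic projection $f\vee\ell(w)$. It equals $1$, and (C) gives $N=M$. The last assertion follows from the formulas for $gx$ and $g^{-*}y$. ∎

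**Remark 5.2.** This is the only use of (G) in Theorem A. If $f_1Mf_1$ is of type $\mathrm{II}_1$, one may instead let $c_1,c_2$ generate an irreducible hyperfinite subfactor, which exists by [Po, Corollary 4.1]. Every element of $N'\cap M$ is then scalar on $f$ and commutes with $w^*$. It therefore commutes with $g$ and $S$, and is scalar by cyclicity. So (3)⇒(2) does not require [OAI].

The next construction is a block form of Lanczos biorthogonalization.

**Lemma 5.3.** *Given a seed $(v,\eta,e)$ for $T$, there is an invertible $g_1$ such that $T^{g_1}$ has an anchor with*
$$p_0\perp p_1,\qquad p_1=\ell(g_1^{-*}\eta)\sim e .$$
*If $e$ is finite, then $g_1^*g_1\in1+\mathcal F$. If $e$ is infinite, we can first shrink the seed so that $f$ and $p^\perp-f$ are both infinite.*

*Proof.* Define
$$
\begin{aligned}
v_0&=v,& v_1&=Tv,& v_2&=T^2v-vm_3,\\
\eta_0^*&=\eta^*T,&\eta_1^*&=\eta^*,&\eta_2^*&=m_4^{-1}(\eta^*T^2-m_3\eta^*).
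\end{aligned}
$$
The moment conditions give $\eta_i^*v_j=\delta_{ij}e$. Put
$$E=\sum_iv_i\eta_i^*,\qquad H_0=\sum_i\eta_i\eta_i^*+(1-E)^*(1-E).$$
Then $H_0$ is positive and invertible, and $H_0v_i=\eta_i$. With $g_0=H_0^{1/2}$, the elements $u_i=g_0v_i=g_0^{-1}\eta_i$ satisfy $u_i^*u_j=\delta_{ij}e$. For $R=T^{g_0}$ we have
$$
Ru_0=u_1,\qquad u_1^*R=u_0^*,\qquad
Ru_1=u_0m_3+u_2,\qquad u_0^*R=m_3u_1^*+m_4u_2^* .
$$
Put $p_i=u_iu_i^*$ for $i=0,1$. Then $R=u_1u_0^*+R_0$ with $R_0\in p_1^\perp Mp_0^\perp$. For $t>1$ and $D=t^{-1}p_0+tp_1+(1-p_0-p_1)$,
$$R^D=t^2u_1u_0^*+R_0^D,\qquad\|R_0^D\|\le\|R_0\|.$$
For large $t$, the pair $(p_0,p_1)$ is therefore a peak of $R^D$, with
$$x=t^{-1}u_2u_1^*,\qquad y=t^{-1}u_2m_4^*u_0^* .$$
It is an anchor with $f=u_2u_2^*$. Take $g_1=Dg_0$. The assertion for finite $e$ follows from the formulas.

If $e$ is infinite, use the seed shrunk to $e'$, where $e'$ and $e-e'$ are infinite. The new $\eta_i^*$ all annihilate $v(e-e')$. Hence $p^\perp-f$ dominates the infinite projection $\ell(g_1v(e-e'))$. ∎

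**Proof of (3)⇒(1) when $T$ is not essentially quadratic.** Here $M$ is infinite. After a translation, Lemma 4.2 with $\mathcal I=\mathcal K$ and Lemma 5.3 give a similar operator with an anchor for which $f$ and $p^\perp-f$ are infinite. Apply Lemma 5.1 with $h=1$. ∎

This settles type III completely.

## 6. Essentially quadratic operators

In this section $M$ is semifinite. We use a finite anchor, so we need a small cyclic projection.

**Lemma 6.1.** *Let $\delta>0$, with $\delta=1$ in type I. Suppose $S$ is essentially quadratic and $\tau(z_\lambda(S))\le\delta$ for all $\lambda$. Then there are $g$ arbitrarily close to $1$ such that $S^g$ has a cyclic projection of trace at most $\delta$.*

*Proof.* We may assume $\tau(1)>\delta$. Let $N=W^*(S)$, and let $z$ be the central support in $N$ of $P(S)\in\mathcal K$, where $P=(X-\alpha)(X-\beta)$. The trace is semifinite on $Nz$. Write $z=z'+z''$, where $Nz''$ is the sum of all finite-dimensional factor summands of $Nz$.

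On $z^\perp$ we have $P(S)=0$. In that corner,
$$S=\alpha k+\beta k^\perp+B,\qquad k=\ker(S-\alpha),\quad B\in kMk^\perp.$$
Conjugating by $k+\psi(|B|)k^\perp$ replaces $B$ by $B\psi(|B|)^{-1}$. Choose a positive Borel function $\psi$, uniformly close to $1$, such that $s/\psi(s)$ takes countably many values.

After this similarity, the part of $S$ on $1-z'$ is a countable direct sum of blocks $A\otimes1\in M_d\otimes qMq$, with $A$ an irreducible matrix. The blocks with $d=1$ make up the original scalar summands. Subdivide the other blocks so that $\tau(q)\le\delta$.

Small similarities make the matrices in these remaining blocks pairwise unitarily inequivalent while keeping them irreducible. Indeed, irreducibility of matrices is an open condition. Also, if $a=a^*$ does not commute with $A$, then $t\mapsto\|e^{ta}Ae^{-ta}\|_2^2$ is strictly convex, so infinitely many nearby unitary classes are available.

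The resulting summands are pairwise disjoint representations. The new generated algebra is therefore
$$N_1=Nz'\oplus\bigoplus_\lambda\mathbb Cz_\lambda(S)\oplus\bigoplus_n(M_{d_n}\otimes1).$$

We now choose countably many orthogonal projections $h_n\in N_1$, and projections $q_n\le h_n$ in $M$, such that $\tau(q_n)\le\delta$ and $\bigvee q_n$ is cyclic.

* In each finite-dimensional factor summand, take $h_n=q_n$ to be a minimal projection.
* In the diffuse part of $Nz'$, partition the unit into projections $h_n=q_n$ of trace at most $\delta$.
* In a summand $B(\ell^2)$ with matrix units $e_{ij}$, write $e_{11}=\sum_jd_j$ in $M$ with $\tau(d_j)\le\delta$. Use the pairs $e_{j1}d_je_{1j}\le e_{jj}$.

Fix a projection $f_0$ of trace $\delta$ and partial isometries $w_n\in Mf_0$ with $w_nw_n^*=q_n$. Put $w=\sum2^{-n}w_n$. Since $h_nw=2^{-n}w_n$, the projection $\ell(w)\precsim f_0$ is cyclic. ∎

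**Proposition 6.2.** *Suppose $T$ is essentially quadratic and its scalar summands vanish. Let $(v,\eta,e)$ be a seed, with $e$ minimal in type I, and with $e$ finite and $4\tau(e)\le\tau(1)$ in type II. Then the element $g_1$ of Lemma 5.3 is a norm limit of elements $g\in\mathcal G(T)$. In type II, these can be chosen so that $T^g$ has a peak satisfying*
$$\tau(p_1)=\tau(e),\qquad\tau\big(p\vee\ell(x)\vee\ell(y)\big)=4\tau(e).\tag{6.1}$$

*Proof.* We make four arbitrarily small changes to $g_1$.

*Step 1: remove the scalar summands.* Write $g_1=u|g_1|$ and put
$$g_t=u\big(1+t(g_1^*g_1-1)\big)^{1/2},\qquad 0<t\le1.$$
By Lemma 3.1 and (2.1), the scalar summands of $S=T^{g_t}$ vanish for all but countably many $t$. Choose such a $t$ close to $1$.

The peak persists, and $p_0,p_1,p,x,y$ vary continuously in norm near $t=1$. For $p$, this uses $\|p_0p_1\|<1$. Thus $x,y$ remain bounded below, and $\ell(x)$ is close to $\ell(y)$.

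*Step 2: restore the anchor.* Let $E$ be the idempotent with range $\ell(x)$ and kernel $\ell(y)^\perp$. Put
$$H=E^*E+(1-E)^*(1-E),\qquad g=H^{1/2}.$$
Then $H\to1$ as $t\to1$. Moreover, $H$ maps $\ell(x)$ onto $\ell(y)$ and is the identity on $(\ell(x)\vee\ell(y))^\perp$. By (5.1), $S'=S^g$ has an anchor with $f=\ell(gx)=\ell(g^{-1}y)\sim e$.

We claim that $\tau(z_\lambda(S'))\le\tau(e)$ for every $\lambda$. The projections $f$ and $p_0$ are orthogonal and equivalent in $W^*(S')$, so $fz_\lambda(S')=0$. Hence $g\xi\in z_\lambda(S')$ implies $y^*\xi=0$. If also $x^*\xi=0$, then $H\xi=\xi$, and (2.1) gives $\xi\in z_\lambda(S)=0$. Thus $x^*g^{-1}$ maps $z_\lambda(S')$ injectively into $p_1$, which proves the claim.

*Step 3: find a cyclic projection.* Let $z\ge p+f$ be the central support of $f$ in $W^*(S')$. If $z=1$, put $h=0$. Otherwise apply Lemma 6.1 in $z^\perp Mz^\perp$, with $\delta=\tau(e)$. This leaves $S'z$ unchanged, preserves the anchor by (5.1), and gives $h\precsim f$ with $f\vee h$ cyclic.

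*Step 4: capture.* In type I, $f$ is minimal. In type II,
$$\tau(p^\perp-f)=\tau(1)-3\tau(e)\ge\tau(f).$$
Lemma 5.1 therefore gives a generator, and its last assertion gives (6.1). ∎

**End of the proof of Theorem A.** Suppose $T$ satisfies (3) and is essentially quadratic. Then $M$ is semifinite. By Proposition 3.2, we may assume that its scalar summands vanish. After a translation, Lemma 4.2 with $\mathcal I=0$ provides a seed. Shrink it and apply Proposition 6.2. ∎

## 7. Small similarities

Until the last subsection, $M$ is of type $\mathrm{II}_1$ and $\tau(1)=1$. We transport the information in Proposition 6.2 to a neighborhood of the identity by analytic continuation.

### Three lemmas

**Lemma 7.1.** *Let $U\subset M$ be open and connected, and let $F:U\to M$ be real-analytic with positive values. For every $c\geq0$, the set $\{g:\tau(\ell(F(g)))>c\}$ is open, and is dense in $U$ if nonempty.*

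*Proof.* Openness follows from $\tau(\ell(F))=\sup_n\tau(F(F+1/n)^{-1})$. Given $g_0$ in the set, choose a spectral projection $h$ of $F(g_0)$ with $\tau(h)>c$ on which $F(g_0)$ is invertible. Let $\Delta$ be the Fuglede–Kadison determinant of $hMh$, and put
$$\Omega=\{g\in U:\Delta(hF(g)h)>0\}.$$
This nonempty set is contained in the set in question.

The logarithm of the determinant of a holomorphic operator function is subharmonic [Bro, §3]. A subharmonic function on a plane domain that is not identically $-\infty$ cannot equal $-\infty$ on an interval. Complexifying line segments now shows that $\Omega$ is dense in every ball in $U$ that it meets. Its closure in $U$ is therefore both open and closed. ∎

**Lemma 7.2.** *The supremum of $\|Q^\perp T^*Q\|$ over projections $Q\in M$ equals $\operatorname{dist}(T,\mathbb C)$.*

*Proof.* This is known, and we recall the argument. Translate so that $\|T\|=\operatorname{dist}(T,\mathbb C)$. The upper bound is clear.

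An irreducible C\*-representation of $M$ is faithful, since $M$ is simple. In such a representation, Stampfli's theorem [St] gives unit vectors $\xi_n$ with $\|T^*\xi_n\|\to\|T\|$ and $\langle T^*\xi_n,\xi_n\rangle\to0$. So there are orthonormal $\xi,\zeta$ with $|\langle T^*\xi,\zeta\rangle|$ arbitrarily close to $\|T\|$.

Kadison transitivity gives a self-adjoint $a\in M$ with $a\xi=\xi$ and $a\zeta=0$. The projection $Q=1_{[1/2,\infty)}(a)$ fixes $\xi$ and kills $\zeta$, as one sees by bounding it between continuous functions of $a$. ∎

The next lemma adapts the usual proof that irreducible operators are dense.

**Lemma 7.3.** *Let $b_0,c_0$ be injective positive elements of a $\mathrm{II}_1$ factor $B$ with separable predual. For every $\varepsilon>0$ there are positive $b,c$ generating $B$ such that*
$$\pm(b-b_0)\le\varepsilon b_0,\qquad\pm(c-c_0)\le\varepsilon c_0 .$$

*Proof.* It suffices to take $\varepsilon$ small and obtain the inequalities with a fixed multiple of $\varepsilon$. Rounding $b_0$ to a geometric progression, we may assume that it has pure point spectrum.

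Every nonzero projection has a nonzero subprojection $h$ with $\delta h\le c_0$ for some $\delta>0$: intersect it with $1_{[\delta,\infty)}(c_0)$. Choose such an $h$ under an eigenprojection of $b_0$, with eigenvalue $\beta$. Shrink $h$ so that $\|hc_0h-\gamma h\|<\varepsilon\delta$ for a real scalar $\gamma$.

By maximality, write $h^\perp=\sum h_n$, where each $h_n$ lies under an eigenprojection of $b_0$, $h_n\precsim h$, and $\delta_nh_n\le c_0$ for some $\delta_n>0$. Choose $w_n\in h_nBh$ with $w_nw_n^*=h_n$.

By (G), $hBh$ has self-adjoint generators $a_1,a_2$ with $\|a_1\|<\varepsilon\beta/2$ and $\|a_2\|<\varepsilon\delta$. Put
$$
\begin{aligned}
b&=\beta h+a_1+\sum_n\mu_nh_n,\\
c&=c_0+(\gamma h+a_2-hc_0h)+t\sum_n2^{-n}\delta_n^{1/2}(w_n+w_n^*).
\end{aligned}
$$
Choose the $\mu_n$ distinct, outside the spectrum of $\beta h+a_1$, and within relative error $\varepsilon$ of the corresponding eigenvalues of $b_0$. Since
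$$\pm\delta_n^{1/2}(w_n+w_n^*)\le\delta_nh_n+h\le(1+\delta^{-1})c_0,$$
the required inequalities hold for small real $t$.

The algebra $W^*(b,c)$ contains $h$, every $h_n$, and $hBh$. By Lemma 3.1(a), for all but countably many $t$, every operator
$$h_nchw_n^*=h_nc_0w_n^*+t2^{-n}\delta_n^{1/2}h_n$$
is injective on $h_n$. By finiteness, $\ell(h_nch)=h_n$. Thus $h$ has central support one in $W^*(b,c)$, and (C) applies. ∎

### Proof of Theorem B in type II₁

For each $a\in M$ and $n\geq1$, the condition that some \*-polynomial in $T^g$ lie within $1/n$ of $a$ in $\|\cdot\|_2$ is open in $g$. Using a countable $\|\cdot\|_2$-dense set of $a$, we see that $\mathcal G(T)$ is a $G_\delta$.

Suppose $g_*\in\mathcal G(T)$. Since $\mathcal G(T^g)=\mathcal G(T)g^{-1}$, it suffices to prove that $1\in\overline{\mathcal G(T)}$ for every such $T$. Fix $\varepsilon>0$.

*Step 1: choose the data.* The operator $T$ is not quadratic. By Lemmas 7.2 and 4.2, after a translation it has a seed $(v,\eta,e)$, and there is a projection $Q$ with $(1+\varepsilon)\|Q^\perp T^*Q\|>\|T\|$. Choose a nonzero projection $e_0\le Q$ and a number $\gamma$ such that
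$$(1+\varepsilon)\gamma>\|T\|,\qquad\|Q^\perp T^*\xi\|\ge\gamma\|\xi\|\quad(\xi\in e_0).\tag{7.1}$$

Shrink the seed so that $5\tau(e)\le\tau(e_0)$. There is then a projection $e'\le e_0$, equivalent to $e$, orthogonal to the ranges of the four operators $T^iT^{*j}\eta$, $i,j\in\{0,1\}$. Let $\zeta$ be a partial isometry from $e$ onto $e'$.

The row $[\zeta,T^*\zeta]$ is bounded below by (7.1), and $[\eta,T^*\eta]$ is bounded below by the moment conditions. Their ranges are orthogonal. Hence $[\zeta_t,T^*\zeta_t]$ is bounded below for
$$\zeta_t=(1-t)\zeta+t\eta,\qquad0\le t\le1.$$

Apply Lemma 5.3 and Proposition 6.2 to the generator $T^{g_*}$ and its seed $(g_*v,g_*^{-*}\eta,e)$. We obtain $G=g_1g_*$ such that $T^G$ has a peak with $p_0\perp p_1=\ell(G^{-*}\eta)$. Moreover, $G$ is a limit of elements of $\mathcal G(T)$ satisfying (6.1).

*Step 2: connect $G$ to a small similarity.* Let $U$ be the open set of invertible $g$ for which $T^g$ has a peak with $\tau(p_1)=\tau(e)$. This peak is unique. By the Riesz functional calculus, it depends real-analytically on $g$. We claim that $1+\varepsilon e'$ and $G$ belong to the same component $U_0$ of $U$.

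First suppose that $h$ is a nonzero projection and $h^\perp S^*h$ is bounded below by $\kappa$ on $h$. If $s\geq0$ and $(1+s)\kappa>\|S\|$, then $R=S^{1+sh}$ has a peak of trace $\tau(h)$. Indeed,
$$\|R^*\xi\|\ge(1+s)\kappa\|\xi\|\ \ (\xi\in h),\qquad
\|R^*\xi\|\le\|S\|\|\xi\|\ \ (\xi\in h^\perp).$$
These inequalities force $\tau(1_{(\beta,\infty)}(RR^*))=\tau(h)$ for all $\beta$ in the interval $(\|S\|^2,(1+s)^2\kappa^2)$. That interval therefore contains no spectrum.

By (7.1), it follows that $1+se'\in U$ for all $s\ge\varepsilon$.

Next choose a path $G_t$ of invertibles from $1$ to $G$, and put $h_t=\ell(G_t^{-*}\zeta_t)$. This is a norm-continuous path of projections from $e'$ to $p_1$. By Step 1 and compactness, $h_t^\perp(T^{G_t})^*h_t$ is bounded below on $h_t$, uniformly in $t$. For large $s$, the path $(1+sh_t)G_t$ thus lies in $U$.

Finally, $(1+sp_1)G\in U$ for all $s\ge0$. Since $p_0\perp p_1$, this conjugation multiplies $p_1T^Gp_0$ by $1+s$ and does not increase the norm of the complementary block. These three paths prove the claim.

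*Step 3: propagate ranks.* For $g\in U_0$ and $S=T^g$, consider
$$F(g)=p_0+p_1+Sp_1S^*+S^*p_0S,\qquad
F_n(g)=\sum_{|W|\le n}Wp_1W^*,$$
where $W$ runs over words in $S,S^*$. Note that $\ell(F)=p\vee\ell(x)\vee\ell(y)$ has trace at most $4\tau(e)$.

At suitable points near $G$, this trace equals $4\tau(e)$ and $\sup_n\tau(\ell(F_n))=1$. By Lemma 7.1 and Baire's theorem, both equalities hold on a dense subset of $U_0$. Choose $g$ in this subset with $\|g-1\|<2\varepsilon$. Then $S=T^g$ satisfies (6.1), and $p_1$ is cyclic for $S$.

*Step 4: generate a corner.* Put
$$f=\ell(x),\qquad x_0=xSp_0,\qquad w=f^\perp y,\qquad f'=\ell(w).$$
The projections $f,f'\le p^\perp$ are orthogonal. By (6.1), $x_0$ and $w$ are injective on $p_0$, with range projections $f$ and $f'$.

Let $a\in fMf$ and $a'\in f'Mf'$ be positive and close to the respective units. Put $d=1-f-f'+a+a'$. By (5.1), $N=W^*(S^d)$ contains
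$$Sp_0,\qquad ax,\qquad f=\ell(ax),\qquad f^\perp d^{-1}y=(a')^{-1}w.$$
It therefore contains
$$b=x_0^*a^2x_0,\qquad c=w^*(a')^{-2}w .$$
Apply Lemma 7.3 to $x_0^*x_0$ and $w^*w$ in $p_0Mp_0$. By Douglas factorization, the resulting generating pair has the displayed form, with $a,a'$ as close to the units as we wish.

With this choice, $p_0Mp_0\subset N$. Since $f\sim p_0\sim f'$ in $N$, the corners $fMf$ and $f'Mf'$ also lie in $N$. Hence $d\in N$ and $S\in N$. As $p_1$ is cyclic for $S$ and $p_0\sim p_1$ in $N$, (C) gives $N=M$. Thus $dg\in\mathcal G(T)$, and we can arrange $\|dg-1\|<3\varepsilon$. ∎

### The other types

If $M=M_n(\mathbb C)$, then $\mathcal G(T)$ is the complement of a real algebraic subset of $GL_n(\mathbb C)$. It is therefore empty, or open and dense.

Suppose $M$ is infinite, so that $M\cong M_5\otimes M$. Choose complementary subspaces $K,R\subset\mathbb C^5$, of dimensions $3$ and $2$, with $R\cap K^\perp=0$. Let $A$ vanish on $K$ and act on $R$ with eigenvalues $1,2$. Put $T=A\otimes1$. Then $T$ is not quadratic, and no $(T-\lambda)^2$ lies in $\mathcal K$. By Theorem A, $\mathcal G(T)\neq\emptyset$.

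However, $r_0k_0:k_0\to r_0$ is surjective with nonzero kernel, and this property is stable under small norm perturbations. By (2.1), $T^g$ has a nonzero scalar summand for all $g$ near $1$. So $\mathcal G(T)$ is not dense. This completes the proof of Theorem B. ∎

## References

[Bre] M. Breuer, *Fredholm theories in von Neumann algebras I, II*, Math. Ann. 178 (1968), 243–254; 180 (1969), 313–325.

[Bro] L. G. Brown, *Lidskii's theorem in the type II case*, in Geometric Methods in Operator Algebras (Kyoto, 1983), Pitman Res. Notes Math. 123 (1986), 1–35.

[FJ] C. K. Fong and C. L. Jiang, *Normal operators similar to irreducible operators*, Acta Math. Sinica (N.S.) 10 (1994), 132–135.

[Gi] F. Gilfeather, *Strong reducibility of operators*, Indiana Univ. Math. J. 22 (1972), 393–397.

[Ha] P. R. Halmos, *Irreducible operators*, Michigan Math. J. 15 (1968), 215–223.

[Hs1] C.-I Hsin, *Finite matrices similar to irreducible ones*, Taiwanese J. Math. 4 (2000), 457–477.

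[Hs2] C.-I Hsin, *$C_0$ contractions quasisimilar to irreducible ones*, Taiwanese J. Math. 6 (2002), 39–58.

[JW] C. Jiang and Z. Wang, *Strongly Irreducible Operators on Hilbert Space*, Pitman Res. Notes Math. 389, Longman, 1998.

[MSY] M. Ma, R. Shi and S. Yang, *The similarity of irreducible operators in factors*, arXiv preprint, April 2026.

[OAI] OpenAI, *Relative generation and the generator problem for finite factors*, preprint, September 2026, github.com/openai/math.

[Po] S. Popa, *On a problem of R. V. Kadison on maximal abelian ∗-subalgebras in factors*, Invent. Math. 65 (1981), 269–281.

[St] J. G. Stampfli, *The norm of a derivation*, Pacific J. Math. 33 (1970), 737–747.

[Wo] W. Wogen, *On generators for von Neumann algebras*, Bull. Amer. Math. Soc. 75 (1969), 95–99.
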